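# The Nash valuations of non-degenerate singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The arcs through a singular point of a complex variety form finitely many irreducible families. From dimension three on, these need not correspond to the essential divisors, and the problem is to find them. We solve it for Newton non-degenerate isolated hypersurface singularities of every dimension $\geq 2$, by an explicit inequality for the support function of the Newton polyhedron. The same criterion holds for non-degenerate complete intersections in toric varieties, and hence for normal rational varieties with a torus action of complexity one.

## 1. Introduction

Let $X$ be a complex algebraic variety. An *arc* on $X$ is a morphism $\operatorname{Spec}K[[t]]\to X$, where $K\supset\mathbb C$ is a field. The arcs are the points of a scheme $X_\infty$, and those centred in a closed set $Z$ form a closed subset $X_\infty^Z$. The space $X_\infty^{\operatorname{Sing}X}$ has finitely many irreducible components. Each defines a divisorial valuation, called a *Nash valuation*, which is *essential*: its centre on every resolution is a component of the preimage of $\operatorname{Sing}X$ (see [Nas95], [IK03]).

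Nash asked whether every essential valuation arises in this way. This is true for surfaces [FP12] and for toric varieties [IK03], but false in general in dimension $\geq3$ ([IK03], [dF13], [JK13]). What remains of the Nash problem is to decide which valuations are Nash valuations. Non-uniruled exceptional divisors [LR12] and terminal valuations [dFD16] always are, but there are others. Answers are known for special classes, such as quasi-ordinary hypersurfaces [GP07], singularities $xy=g(z)$ [JK13], threefolds of type $cA/r$ [Che19], and non-rational varieties with a torus action of complexity one [BLM22].

In this paper we determine the Nash valuations of all isolated hypersurface singularities of dimension $\geq 2$ that are non-degenerate in the sense of Kushnirenko [Kou76]. In particular, we compute their number from the Newton polyhedron, as Arnold's Problem 1975-1 in [Arn04] asks for discrete invariants of generic singularities. To our knowledge, in dimension $\geq3$ only particular families had been treated; see, besides the papers above, the work of Leyton-Álvarez [Ley16]. For isolated compound Du Val singularities and their higher analogues, de Fernex and Wang [dFW23] reduced the question to jet schemes. Fu, Li and Zuo [FLZ26] recently used this to count the components for $x^2+y^3=z^N+w^M$, $N=3,4,5$. Our theorem also gives the Nash valuations in the rational case of complexity one, which was left open in [BLM22].

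The result extends the toric one of Ishii and Kollár. When an arc is deformed, the zeros of its coordinates at $t=0$ may split off, and this decomposes the vector of orders into a sum. On a toric variety every decomposition occurs. On a non-degenerate variety, $k$ moving zeros are subject to a number $\delta$ of conditions, which can be read off the Newton polyhedron. We show that the generic arc of a given order is a limit of other arcs through the singularity exactly when $k>\delta$ for some decomposition.

Deformations by splitting zeros appear in [IK03] and [JK13], and our reduction to finitely many equations is in the spirit of [Dri02]. For the converse we compare orders of a volume form along a family of arcs, an idea used by de Fernex and Docampo [dFD16]. We do so by differentiating the coefficients of the family, without resolving it.

## 2. The main theorem

Let $f=\sum a_mx^m\in\mathbb C[x_1,\dots,x_n]$ with $f(0)=0$, and let $X=\{f=0\}$. The *Newton polyhedron* $\Gamma_+(f)$ is the convex hull of $\operatorname{supp}f+\mathbb R^n_{\geq0}$. Its *support function* is
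$$h(w)=\min\{\langle m,w\rangle: m\in\operatorname{supp}f\},\qquad w\in\mathbb Z^n_{\geq0}.$$
For $v\in\mathbb Z^n_{>0}$, let $F_v$ be the compact face of $\Gamma_+(f)$ on which $\langle\cdot,v\rangle$ is minimal. Put $f_v=\sum_{m\in F_v}a_mx^m$ and $Y_v=\{f_v=0\}\subset(\mathbb C^*)^n$. We call $f$ *non-degenerate* if $df_v$ vanishes nowhere on $Y_v$, for every such $v$.

An arc with $x_i=b_it^{v_i}+\cdots$, where all $b_i\neq0$, has *order* $v$ and *leading coefficient* $b$. If it lies on $X$, then $b\in Y_v$. For an irreducible component $A$ of $Y_v$, let $C_{v,A}\subset X_\infty$ be the set of arcs of order $v$ with leading coefficient in $A$.

**Definition 1.** A *decomposition* of $v\in\mathbb Z^n_{>0}$ of *length* $k\geq1$ is an equality
$$v=w_0+w_1+\dots+w_k,\qquad w_0\in\mathbb Z^n_{>0},\quad w_1,\dots,w_k\in\mathbb Z^n_{\geq0}\setminus\{0\}.$$
Its *defect* is $\delta=h(v)-h(w_0)-\dots-h(w_k)\geq0$. The vector $v$ is *rigid* if $\delta\geq k$ for every decomposition, that is, if
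$$h(v)\ \geq\ h(w_0)+\dots+h(w_k)+k. \tag{1}$$

For a compact face $F$, let $\nu(F)$ be $0$ if $F$ is a vertex, the lattice length of $F$ if $F$ is an edge, and $1$ if $\dim F\geq2$.

**Theorem 1.** *Let $n\geq3$, and let $f$ be non-degenerate with an isolated singularity at $0$. The irreducible components of $X^0_\infty$ are exactly the closures $\overline{C_{v,A}}$, where $v$ is rigid and $A$ is an irreducible component of $Y_v$. They are pairwise distinct, and their number is*
$$\sum_{v\ \mathrm{rigid}}\nu(F_v).$$

We prove this in a more general setting, which is fixed from now on.

Let $N$ and $M$ be dual lattices of rank $n$, and let $T=\operatorname{Spec}\mathbb C[M]$, with coordinates $x_1,\dots,x_n$. Put $\theta_j=x_j\,\partial/\partial x_j$. Let $\sigma\subset N_{\mathbb R}$ be a strongly convex rational polyhedral cone, $\Lambda=\sigma\cap N$, and $U=\operatorname{Spec}\mathbb C[\sigma^\vee\cap M]$. Let $Z\subsetneq U$ be the common zero set of finitely many monomials $x^{m}$, $m\in E\subset\sigma^\vee\cap M$, and put
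$$S=\{v\in\Lambda:\ \langle m,v\rangle>0\ \text{ for all } m\in E\}.$$
Then $S+\Lambda\subset S$.

For $w\in N$ and a non-zero element $z$ of a field, $z^w$ denotes the point of $T$ at which $x^m$ takes the value $z^{\langle m,w\rangle}$. An arc on $U$ not contained in $U\setminus T$ is uniquely of the form $t^vu(t)$, with $v\in\Lambda$ and $u\in T(K[[t]])$. Its *order* is $v$ and its *leading coefficient* is $u(0)$. It is centred in $Z$ exactly when $v\in S$.

Let $f_1,\dots,f_c\in\mathbb C[M]\setminus\{0\}$, where $0\leq c<n$, and put $d=n-c$. For $w\in N$, let $h_i(w)$ be the minimum of $\langle\cdot,w\rangle$ on $\operatorname{supp}f_i$, and let $f_{i,w}$ be the sum of the terms of $f_i$ attaining it. Set
$$h=h_1+\dots+h_c,\qquad Y_w=\{f_{1,w}=\dots=f_{c,w}=0\}\subset T.$$
Following Khovanskii [Kho77], we call the system *non-degenerate over $Z$* if, for every $v\in S$, the $c\times n$ matrix $(\theta_jf_{i,v})$ has rank $c$ at every point of $Y_v$. By the Nullstellensatz, this then holds at points with coordinates in any extension of $\mathbb C$.

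Let $X$ be the closure in $U$ of $\{f_1=\dots=f_c=0\}\subset T$, with its reduced structure. Let $C_v\subset X_\infty$ be the set of arcs of order $v$, and define $C_{v,A}$ as before. Decompositions, defects and rigid vectors are as in Definition 1, now with $v,w_0\in S$ and $w_1,\dots,w_k\in\Lambda\setminus\{0\}$.

**Theorem 2.** *Assume that the system is non-degenerate over $Z$.*

(a) *Let $v\in S$ and let $A$ be an irreducible component of $Y_v$. Then $\overline{C_{v,A}}$ is an irreducible component of $X^Z_\infty$ if and only if $v$ is rigid.*

(b) *Suppose that $X\cap Z$ is a union of connected components of $\operatorname{Sing}X$, and that $X$ is normal at its points. Then $X^Z_\infty$ has no other irreducible components.*

**Comments.**

1. For $c=0$ we have $h=0$, and the rigid vectors are the minimal elements of $S$. This is the description in [IK03].
2. A rigid $v$ is primitive, since $qw=w+(q-1)w$ has defect $0$. On a toric modification containing the ray of $v$, the strict transform of $X$ meets the orbit of this ray transversally, along the quotient of $Y_v$ by the one-parameter subgroup $v$. The image of $A$ is the divisor that gives the Nash valuation.
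3. Only finitely many vectors are rigid, and they are bounded explicitly (see Concluding remarks).
4. Theorem 1 also holds for convergent power series. By finite determinacy, $f$ is carried to a high truncation by an automorphism tangent to the identity to high order. The truncation has the same $\Gamma_+$ and the same $f_v$. The automorphism preserves order and leading coefficient for arcs whose order is one of the finitely many rigid vectors.

For $w\in\mathbb Z^n_{\geq0}$, let $|w|$ be the sum of the coordinates and put $a(w)=|w|-h(w)$.

**Corollary 1.** *In Theorem 1, suppose that $(1,\dots,1)$ lies in the interior of $\Gamma_+(f)$. Then $v$ is rigid if and only if $a(w)\geq a(v)$ for all $w\in\mathbb Z^n_{>0}$ with $w\leq v$ coordinatewise.*

**Corollary 2.** *Let $X$ be a singular normal rational affine variety with an effective action of a torus of dimension $\dim X-1$. Then $X$ has a toric embedding satisfying the hypotheses of Theorem 2, with $X\cap Z=\operatorname{Sing}X$ and with each $Y_v$ irreducible or empty. Thus the Nash valuations of $X$ correspond bijectively to the rigid vectors $v$ with $Y_v\neq\varnothing$.*

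The embedding and the function $h$ are given explicitly in Section 6.

## 3. Preliminaries

A *wedge* on $X$ is a morphism $\Phi:\operatorname{Spec}K[[s,t]]\to X$, or equivalently a morphism $\operatorname{Spec}K[[s]]\to X_\infty$. Its *special arc* is obtained by putting $s=0$. Its *general arc* is obtained from the inclusion $K[[s,t]]\subset K((s))[[t]]$. The special arc lies in the closure of the general one. The generic point of an irreducible set of arcs is called its *generic arc*.

An irreducible closed set $C\subset X_\infty$ is *generically stable* if $C\not\subset(\operatorname{Sing}X)_\infty$ and, in some affine open subset of $X_\infty$ meeting it, $C$ is the zero set of finitely many functions. We use Reguera's curve selection lemma.

**Theorem 3** ([Reg06, Corollary 4.8]; see also [dFD16, Appendix A]). *Let $X$ be a complex variety, and let $C\subsetneq C'$ be irreducible closed subsets of $X_\infty$, with $C$ generically stable. Then there is a wedge, over a finite extension of the residue field of the generic arc of $C$, whose special arc is this generic arc and whose general arc lies in $C'\setminus C$.*

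Our $X$ may be reducible. In that case we apply Theorem 3 to an irreducible component of $X$ whose arc space contains $C'$.

**Theorem 4** ([IK03, Lemma 2.12 and Theorem 2.15]). *Let $X$ be a complex variety. The generic arc of an irreducible component of $X_\infty^{\operatorname{Sing}X}$ is not contained in any proper closed subset of $X$.*

In the rest of this section and in Sections 4 and 5, the system is non-degenerate over $Z$. For $v\in S$, the set $Y_v$ is then smooth of pure dimension $d$, so its irreducible components are disjoint.

**Lemma 1.** *Let $v\in S$ and let $A$ be an irreducible component of $Y_v$. The set $C_{v,A}$ is irreducible, locally closed, and open in $C_v$. Its closure is generically stable, and the leading coefficient of its generic arc is the generic point of $A$.*

*Proof.* Take a finite set of generators $m$ of the semigroup $\sigma^\vee\cap M$. The arcs of order $v$ on $U$ are those for which each of these $x^m$ has order $\langle m,v\rangle$. They form a locally closed set, which $t^vu\mapsto u$ identifies with $T_\infty$.

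Write $u_j=b_j(1+y_{j,1}t+y_{j,2}t^2+\cdots)$. The arc lies on $X$ exactly when all the series $t^{-h_i(v)}f_i(t^vu)$ vanish. The constant term of this series is $f_{i,v}(b)$. For $r\geq1$, its coefficient of $t^r$ is
$$\sum_j\theta_jf_{i,v}(b)\,y_{j,r}+\bigl(\text{a polynomial in the } b_j^{\pm1}\text{ and the }y_{j,r'},\ r'<r\bigr).$$
Let $A'\subset A$ be a non-empty open set on which a fixed maximal minor of $(\theta_jf_{i,v})$ is invertible. Over $A'$, the equations determine $c$ of the $y_{j,r}$ for each $r$ and leave the others free. So the part of $C_{v,A}$ over $A'$ is the product of $A'$ with an infinite-dimensional affine space. Such sets $A'$ cover $A$, and any two of them meet. Hence $C_{v,A}$ is irreducible and dominates $A$. It is open and closed in $C_v$, because $A$ is open and closed in $Y_v$.

Consider the affine open set where the coefficient of $t^{\langle m,v\rangle}$ in $x^m$ is non-zero for each generator $m$. There $\overline{C_{v,A}}$ equals $C_{v,A}$, and it is defined by the vanishing of the lower coefficients together with the equations of $A$. These are finitely many equations. Finally, along an arc of $C_v$ the matrix $(\theta_jf_i)$ has rank $c$ over $K((t))$, so the arc is not contained in $\operatorname{Sing}X$. ∎

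## 4. Existence of wedges for a decomposition

**Proposition 1.** *Suppose that $v\in S$ has a decomposition $v=w_0+\dots+w_k$ of defect $\delta<k$. Let $\alpha$ be an arc of $C_v$ over an algebraically closed field $K$. Then $\alpha$ is the special arc of a wedge on $X$ whose general arc has order in $S\setminus\{v\}$.*

*Proof.* Write $\alpha=t^vu(t)$. After renumbering the coordinates, the matrix $(\theta_jf_{i,v}(u(0)))_{1\leq i,j\leq c}$ is invertible. For $y=(y_1,\dots,y_c)$ put
$$u[y]=\bigl(u_1(1+y_1),\dots,u_c(1+y_c),u_{c+1},\dots,u_n\bigr).$$
Let $\tau=(\tau_1,\dots,\tau_k)$ be variables and let $\tau_0=0$. We look for a wedge of the form
$$u[y]\cdot\prod_{j=0}^k(t-\tau_j)^{w_j}. \tag{2}$$

Write $f_i=\sum_m a_{i,m}x^m$. The value of $f_i$ at (2), divided by $\prod_j(t-\tau_j)^{h_i(w_j)}$, is
$$P_i(\tau,t,y)=\sum_m a_{i,m}\,u[y]^m\prod_{j=0}^k(t-\tau_j)^{\langle m,w_j\rangle-h_i(w_j)}.$$
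All exponents of the factors $t-\tau_j$ are non-negative, so $P_i\in K[[\tau,t,y]]$. Put $\delta_i=h_i(v)-\sum_jh_i(w_j)\geq0$, so that $\delta=\sum_i\delta_i$. Then
$$P_i(0,t,y)=t^{\delta_i}\cdot t^{-h_i(v)}f_i(t^vu[y]).$$
Thus $P=(P_1,\dots,P_c)$ satisfies $P(0,t,0)=0$, and
$$L:=\frac{\partial P}{\partial y}(0,t,0)=\operatorname{diag}(t^{\delta_1},\dots,t^{\delta_c})\,B(t),\qquad B\in GL_c(K[[t]]).$$
Consequently
$$K[[t]]^c=L\,K[[t]]^c\oplus V,\qquad V=\{(\rho_i)\in K[t]^c:\ \deg\rho_i<\delta_i\},\qquad \dim_KV=\delta. \tag{3}$$

We construct series $y=\sum_{r\geq1}y^{(r)}$ and $\rho=\sum_{r\geq1}\rho^{(r)}$ such that
$$P(\tau,t,y(\tau,t))=\rho(\tau,t). \tag{4}$$
Here $y^{(r)}$ and $\rho^{(r)}$ are forms of degree $r$ in $\tau$, with coefficients in $K[[t]]^c$ and in $V$ respectively.

Suppose that the partial sums $y^{<r}$ and $\rho^{<r}$ satisfy (4) modulo $(\tau)^r$. For $r=1$ this is the equality $P(0,t,0)=0$. Let $e$ be the part of degree $r$ of $P(\tau,t,y^{<r})-\rho^{<r}$. For any form $y^{(r)}$ of degree $r$,
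$$P(\tau,t,y^{<r}+y^{(r)})\equiv P(\tau,t,y^{<r})+Ly^{(r)}\pmod{(\tau)^{r+1}}.$$
By (3) we can write $e=\rho^{(r)}-Ly^{(r)}$, and this completes the induction step.

In a basis of $V$, the series $\rho$ consists of $\delta$ elements of the maximal ideal of $K[[\tau_1,\dots,\tau_k]]$. By Krull's theorem, the quotient by them has dimension at least $k-\delta\geq1$. It therefore has a quotient that is a one-dimensional domain, and the normalization of this domain is $K[[s]]$. We obtain $\tau_1(s),\dots,\tau_k(s)\in sK[[s]]$, not all zero, with $\rho(\tau(s),t)=0$.

Substitute $\tau=\tau(s)$ and $y=y(\tau(s),t)$ in (2). The result is a point $\Phi$ of $T$ over the fraction field of $K[[s,t]]$, and $f_i(\Phi)=0$ by (4). Since all $w_j$ lie in $\Lambda$, we have $\Phi^m\in K[[s,t]]$ for $m\in\sigma^\vee\cap M$. So $\Phi$ is a wedge on $X$, and its special arc is $\alpha$.

If $\tau_j(s)\neq0$, then $t-\tau_j(s)$ is a unit of $K((s))[[t]]$. Hence the general arc has order
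$$w_0+\sum_{j\geq1,\ \tau_j(s)=0}w_j\in S.$$
At least one $w_j$ is missing from this sum, and $\sigma$ is strongly convex. So the order differs from $v$. ∎

## 5. The geometry of wedges through a generic arc

Let $R=K[[s,t]]$, a unique factorization domain. The branches of a wedge may carry weights outside $S$. We first show that non-degeneracy holds along these branches as well.

**Lemma 2.** *Let $\Phi:\operatorname{Spec}R\to X$ send the generic point into $T$ and the closed point into $Z$. Let $p\in R$ be prime, and write $\Phi=p^wy$ with $w\in\Lambda$ and $y\in T(R_{(p)})$. Then the matrix $\bigl(p^{-h_i(w)}\theta_jf_i(\Phi)\bigr)$ has entries in $R_{(p)}$ and has rank $c$ modulo $p$.*

*Proof.* The first claim follows from the definition of $h_i$. Let $\bar y$ be the reduction of $y$, a point of $T$ over the fraction field of $R/(p)$. Then $f_{i,w}(\bar y)=0$, and the matrix reduces to $(\theta_jf_{i,w}(\bar y))$.

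Choose a discrete valuation ring $O$ of this field that dominates $R/(p)$, with uniformizer $z$. Write $\bar y=z^{w'}y'$ with $w'\in N$ and $y'\in T(O)$. Let $b$ be the reduction of $y'$ modulo $z$.

If $m\in\sigma^\vee\cap M$ and $\langle m,w\rangle=0$, then $\bar y^m$ is the class of $\Phi^m$ in $R/(p)$. Hence $\langle m,w'\rangle\geq0$. The inequality is strict when $m\in E$, since $\Phi^m$ then lies in the maximal ideal of $R$. Applying this to $E$ and to finitely many generators of $\sigma^\vee\cap M$, we get $v':=qw+w'\in S$ for large integers $q$. For large $q$ we also have $f_{i,v'}=(f_{i,w})_{w'}$.

Let $\mu_i$ be the minimum of $\langle\cdot,w'\rangle$ on $\operatorname{supp}f_{i,w}$. Divide $f_{i,w}(\bar y)$ and the $i$-th row of the matrix by $z^{\mu_i}$, and reduce modulo $z$. We find that $b\in Y_{v'}$ and that the matrix becomes $(\theta_jf_{i,v'}(b))$. The latter has rank $c$ by non-degeneracy. ∎

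The next statement is the converse of Proposition 1.

**Proposition 2.** *Let $v\in S$, and let $\Phi$ be a wedge on $X$ whose special arc is the generic arc of $C_{v,A}$. Suppose that its general arc is centred in $Z$ and does not lie in $C_v$. Then $v$ has a decomposition whose defect is smaller than its length.*

*Proof.* Let $\alpha=t^vu_\alpha(t)$ be the special arc. By the *order* of a vector with entries in $K((t))$ we mean the least order of its entries.

**Step 1. The decomposition.** For $m\in\sigma^\vee\cap M$, the element $\Phi^m\in R$ is not divisible by $s$. Factoring these elements, we write
$$\Phi=u\cdot t^{w_0}\prod_{l=1}^rp_l^{\,w_l}. \tag{5}$$
Here $u\in T(R)$, $w_0\in\Lambda$, $w_l\in\Lambda\setminus\{0\}$ for $l\geq1$, and $s,t,p_1,\dots,p_r$ are pairwise non-associated primes.

Each $p_l$ is a unit of $K((s))[[t]]$, so the general arc has order $w_0$. By assumption, $w_0\in S$ and $w_0\neq v$. Put $e_l=\operatorname{ord}_tp_l(0,t)\geq1$. Setting $s=0$ in (5) gives
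$$v=w_0+\sum_{l=1}^re_lw_l,$$
so $r\geq1$. Listing each $w_l$ exactly $e_l$ times, we obtain a decomposition with length and defect
$$k=\sum_le_l,\qquad \delta=h(v)-h(w_0)-\sum_le_lh(w_l).$$
We shall prove that $k>\delta$. Put $Q=p_1\cdots p_r$, so that $\operatorname{ord}_tQ(0,t)=k$.

**Step 2. The Jacobian matrix.** Put
$$H_i=t^{h_i(w_0)}\prod_lp_l^{\,h_i(w_l)},\qquad J=\bigl(\theta_jf_i(\Phi)/H_i\bigr)_{i,j}.$$
By Lemma 2, applied to every prime of $R$, the matrix $J$ has entries in $R$ and its maximal minors have no common prime factor.

The kernel of $J$ over the fraction field of $R$ has dimension $d$. Its top exterior power is spanned by the vector $J^*\in\bigwedge^dR^n$ whose coordinates are the maximal minors of $J$, with the usual signs. (For $c=0$ the empty minor is $1$.)

On the special arc, $\theta_jf_i(\alpha)=t^{h_i(v)}\bigl(\theta_jf_{i,v}(u_\alpha(0))+O(t)\bigr)$. Non-degeneracy at $v$ therefore gives
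$$\operatorname{ord}_tJ^*(0,t)=h(v)-\sum_i\operatorname{ord}_tH_i(0,t)=\delta. \tag{6}$$

**Step 3. Logarithmic derivatives.** Let $\xi$ be a $\mathbb C$-derivation of $R$ with $\xi t=0$, extended to the fraction field. Put
$$\lambda(\xi)=\Bigl(\frac{\xi\Phi_1}{\Phi_1},\dots,\frac{\xi\Phi_n}{\Phi_n}\Bigr),$$
where $\Phi_j=x_j(\Phi)$. Differentiating $f_i(\Phi)=0$ gives $J\lambda(\xi)=0$. So for any $d$ such derivations there is a unique element $G(\xi_1,\dots,\xi_d)$ of the fraction field with
$$\lambda(\xi_1)\wedge\dots\wedge\lambda(\xi_d)=G(\xi_1,\dots,\xi_d)\,J^*. \tag{7}$$

By (5),
$$\lambda(\xi)\in\sum_l\frac{\xi p_l}{p_l}\,w_l+R^n.$$
Since $w_l\wedge w_l=0$, each $p_l$ occurs at most once in the denominator of any non-zero term in the expansion of the left-hand side of (7). Thus that side, multiplied by $Q$, has coordinates in $R$. As the coordinates of $J^*$ are coprime, we conclude that
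$$Q\cdot G(\xi_1,\dots,\xi_d)\in R. \tag{8}$$

**Step 4. The inequality $k\geq\delta$.** By Lemma 1, $b=u_\alpha(0)$ is a generic point of $A$, which has dimension $d$. After renumbering, $b_1,\dots,b_d\in K$ are algebraically independent over $\mathbb C$. As the characteristic is zero, there are $\mathbb C$-derivations $\xi_1,\dots,\xi_d$ of $K$ such that $(\xi_ib_j/b_j)_{i,j\leq d}$ is the identity matrix. Let them act on $R$ coefficient by coefficient. They kill $s$ and $t$, and they commute with the substitution $s=0$.

At $s=0$, the vector $\lambda(\xi_i)$ becomes $(\xi_iu_{\alpha,j}/u_{\alpha,j})_j\in K[[t]]^n$. Hence the left-hand side of (7) has order $0$ at $s=0$. Write $G_0=G(\xi_1,\dots,\xi_d)$. From (6) and (7),
$$\operatorname{ord}_t(QG_0)(0,t)=k-\delta.$$
By (8) this number is non-negative.

**Step 5. Equality is impossible.** Suppose that $k=\delta$. Then $QG_0$ is a unit of $R$. The vectors $\lambda(\xi_i)$ form a basis of the kernel of $J$, so $\lambda(\partial_s)=\sum_i\gamma_i\lambda(\xi_i)$, where $\partial_s=\partial/\partial s$. By Cramer's rule and (8),
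$$\gamma_i=\frac{Q\,G(\xi_1,\dots,\xi_{i-1},\partial_s,\xi_{i+1},\dots,\xi_d)}{QG_0}\in R.$$
So $D=\partial_s-\sum_i\gamma_i\xi_i$ is a derivation of $R$ with $Dt=0$ and $\lambda(D)=0$. It kills $\Phi^m$ for all $m\in M$.

Choose $m\in\sigma^\vee\cap M$ with $\langle m,w_1\rangle>0$, and put $g=t^{-\langle m,w_0\rangle}\Phi^m$. Then $Dg=0$. By (5), $g$ is a non-unit of $R$ that is not divisible by $t$. Thus
$$g(s,0)=\varepsilon s^q+O(s^{q+1}),\qquad \varepsilon\neq0,\quad q\geq1.$$
The $\xi_i$ act on coefficients only, so each $(\xi_ig)(s,0)$ is divisible by $s^q$. Therefore
$$0=(Dg)(s,0)=q\varepsilon s^{q-1}+O(s^q),$$
a contradiction. Hence $k>\delta$. ∎

## 6. Proof of the main theorem

*Proof of Theorem 2.* (a) Let $\alpha$ be the generic arc of $C_{v,A}$.

Suppose that $v$ is not rigid. Apply Proposition 1 over the algebraic closure of the residue field of $\alpha$. We obtain a point $\beta\neq\alpha$ of $X_\infty^Z$ whose closure contains $\alpha$. So $\overline{C_{v,A}}$ is not an irreducible component.

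Conversely, suppose that $\overline{C_{v,A}}$ is properly contained in an irreducible closed set $C'\subset X^Z_\infty$. By Lemma 1 and Theorem 3, there is a wedge with special arc $\alpha$ and general arc $\beta\in C'\setminus\overline{C_{v,A}}$. The set $C_{v,A}$ is open in $C_v$ and contains the specialization $\alpha$ of $\beta$. So $\beta\in C_v$ would force $\beta\in C_{v,A}$, which is false. Proposition 2 now applies, and $v$ is not rigid.

(b) By normality, each point of $X\cap Z$ lies on only one irreducible component of $X$. We may therefore apply Theorem 4 to the irreducible components of $X$. Since $X\cap T$ is dense in $X$, the generic arc of an irreducible component of $X_\infty^Z$ is not contained in $X\setminus T$. It thus lies in some $C_{v,A}$ with $v\in S$. By maximality, the component equals $\overline{C_{v,A}}$. ∎

*Proof of Theorem 1.* Take $U=\mathbb C^n$, $Z=\{0\}$ and $c=1$. Then $\Lambda=\mathbb Z^n_{\geq0}$ and $S=\mathbb Z^n_{>0}$. Since $n\geq3$ and the singularity is isolated, $X$ is normal at $0$ and no $x_i$ divides $f$. Hence $X$ is the closure of $X\cap T$, and Theorem 2 describes the components. They are distinct, because the sets $C_{v,A}$ are disjoint and contain their generic points.

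It remains to see that $Y_v$ has $\nu(F_v)$ irreducible components. Put $e=\dim F_v$. After a monomial change of coordinates and division by a monomial, $f_v$ becomes a Laurent polynomial in $e$ variables. Then $Y_v$ is the product of its zero set in $(\mathbb C^*)^e$ with a torus.

If $e=0$, this zero set is empty. If $e=1$, it consists of $\nu(F_v)$ simple roots. Let $e\geq2$, and take a smooth projective toric variety whose fan refines the normal fan of $F_v$. By non-degeneracy on all faces of $F_v$, the closure of the zero set in it is smooth [Kho77]. This closure is the preimage of a hyperplane under the morphism given by the monomials of $F_v$, whose image has dimension $e\geq2$. Such a preimage is connected [Laz04, Theorem 3.3.3]. Being smooth, it is irreducible. ∎

*Proof of Corollary 1.* The hypothesis gives $h(w)+1\leq|w|$ for all $w\in\mathbb Z^n_{\geq0}\setminus\{0\}$. Equality holds for the unit vectors, as $h\geq0$. So, for fixed $w_0$, the largest value of $\sum_{j\geq1}(h(w_j)+1)$ is $|v|-|w_0|$. Inequality (1) then becomes $a(w_0)\geq a(v)$. ∎

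*Proof of Corollary 2.* We use a linear embedding of the kind considered by Ilten and Manon [IM19], chosen so that the singular locus is cut out by monomials.

The action grades $\mathbb C[X]$ by the character lattice $M'$ of the torus, and the degrees that occur generate $M'$. Choose non-zero homogeneous generators $g_1,\dots,g_\ell$ of the algebra $\mathbb C[X]$, some of which generate the ideal of $\operatorname{Sing}X$. Let $g$ be their product.

The ring $\mathbb C[X]_g$ has homogeneous units of every degree. So it is isomorphic to $B[M']$, where $B$ is its part of degree $0$. The affine curve $\operatorname{Spec}B$ is normal and, as $X$ is rational, unirational. It is therefore $\mathbb P^1$ with $r+1$ points removed. Enlarging the list of the $g_i$, we may assume $r\geq2$. Let $z_0,\dots,z_r$ be linear forms on $\mathbb P^1$ vanishing at these points, and put
$$M=M'\oplus\Bigl\{\mu\in\mathbb Z^{r+1}:\ \sum_j\mu_j=0\Bigr\}.$$
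Up to constants, the units of $B[M']$ are the monomials $x^{m'}\prod_jz_j^{\mu_j}$ with $(m',\mu)\in M$. They embed $X_g$ in $T=\operatorname{Spec}\mathbb C[M]$. The image is given by the equations
$$f_i=\sum_{j=0}^ra_{ij}\,z_j/z_0=0,\qquad i=1,\dots,r-1,$$
where the rows of $(a_{ij})$ form a basis of the linear relations among the $z_j$. For a general basis, all $a_{ij}$ are non-zero. Any $r-1$ columns are independent, since no two of the $z_j$ are proportional.

Each prime divisor of $X$ in $\{g=0\}$ defines a vector of $N$, by taking orders of monomials. Let $\sigma$ be the cone spanned by these vectors. The exponent of the monomial $g$ is positive on all of them, so $\sigma$ is strongly convex. By normality, the monomials with exponent in $\sigma^\vee$ are exactly those regular on $X$. Up to constants they include all the $g_i$. Hence $X$ is closed in $U$, with $X\cap T=X_g$. Let $Z$ be defined by those $g_i$ that generate the ideal of $\operatorname{Sing}X$.

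Write $v\in N$ as $(v',[\beta_0,\dots,\beta_r])$, where the $\beta_j$ are defined up to a common summand. Let $I$ be the set of $j$ for which $\beta_j$ is minimal. Then
$$f_{i,v}=\sum_{j\in I}a_{ij}z_j/z_0,\qquad h(v)=(r-1)\bigl(\min_j\beta_j-\beta_0\bigr).$$
If $|I|\leq r-1$, then $Y_v$ is empty. If $|I|\geq r$, the $f_{i,v}$ are independent linear equations, and $Y_v$ is non-empty, smooth and irreducible. So the system is non-degenerate over $Z$, and Theorem 2 applies. ∎

## 7. Concluding remarks

**1.** Theorem 1 is effective. The normal cone of $F_v$ is spanned by the primitive inner normals $n_\Delta$ of the facets $\Delta\supset F_v$ of $\Gamma_+(f)$, compact or not, and $h$ is linear on it. Write $v=\sum\lambda_\Delta n_\Delta$ with $\lambda_\Delta\geq0$. If some $\lambda_\Delta>1$, then $v=(v-n_\Delta)+n_\Delta$ is a decomposition of defect $0$. Hence every rigid vector satisfies
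$$v\leq\sum_{\Delta\supset F_v}n_\Delta .$$
Each candidate has finitely many decompositions to test. In the setting of Theorem 2, the same argument applies to the rays of any subdivision of $\sigma$ on whose cones $h$ is linear.

**2.** For Brieskorn–Pham singularities the answer is arithmetical.

**Corollary 3.** *Let $f=x_1^{a_1}+\dots+x_n^{a_n}$, with $n\geq3$, all $a_i\geq2$ and $\sum1/a_i>1$. Put*
$$\varphi(q)=\sum_i\lceil q/a_i\rceil-q.$$
*The components of $X^0_\infty$ come from the integers $q\geq1$ that are divisible by at least two of the exponents and satisfy $\varphi(q')\geq\varphi(q)$ for all $1\leq q'\leq q$. Such a $q$ contributes $\gcd(a_i,a_j)$ components if exactly two exponents $a_i,a_j$ divide it, and one component otherwise.*

*Proof.* Put $v(q)=(\lceil q/a_i\rceil)_i$. Any $w\in\mathbb Z^n_{>0}$ satisfies $w\geq v(h(w))$, so $a(w)\geq\varphi(h(w))$, with equality only if $w=v(h(w))$. Also $h(v(q'))\geq q'$, so $a(v(q'))\leq\varphi(q')$.

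By Corollary 1, a rigid $v$ must therefore equal $v(q)$, where $q=h(v)$. The same two inequalities show that this vector is rigid exactly when $\varphi(q')\geq\varphi(q)$ for all $1\leq q'\leq q$. The vertices of $F_v$ correspond to the exponents dividing $q$. Theorem 1 now gives the count. ∎

Here are some examples.

- For the exponents $(2,3,5,14)$ we get $q=6,10,12,14$ and $1+1+1+2=5$ components, in agreement with [FLZ26].
- For $(2,2,2,5)$ and $(3,3,3,3,6)$, the counterexamples of [JK13] and [IK03], there is one component. The second essential divisor is excluded by $\varphi(4)>\varphi(2)$ and by $\varphi(6)>\varphi(3)$ respectively.
- For $(3,3,6,6,6,6)$ there are three components with $q=3$ and one with $q=6$.

**3.** The hypothesis of Corollary 1 cannot be dropped. For $x^2+y^3+z^7$ and $v=(7,5,2)$, we have $a(w)\geq0=a(v)$ for all $w\in\mathbb Z^3_{>0}$ with $w\leq v$. Yet
$$(7,5,2)=(3,2,1)+(3,2,1)+(1,0,0)+(0,1,0)$$
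has length $3$ and defect $2$, so $v$ is not rigid.

**4.** We have determined the image of the Nash map, but not the set of essential divisors. Deciding for which Newton polyhedra the two coincide remains open. So does describing all inclusions among the sets $\overline{C_{v,A}}$, because Proposition 1 does not prescribe the order of the general arc.
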